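\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PX}{\mathbb{P}_X}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\bf A short proof of the inverse bounds\\ for regression with heterogeneous response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parameter learning in a finite mixture of regressions rests on two inverse bounds of Do, Do and Nguyen. Under strong identifiability, the expected total variation distance between conditional densities dominates the distance $W_1$ between mixing measures in the exact-fitted setting, and $W_2^2$ in the over-fitted setting. We prove both bounds by one argument of about a page. In polar coordinates around the nearest true atom, the normalized Taylor remainder of the kernel is continuous on a compact set. The difference of two mixture densities is then exactly a scalar, which dominates the transport cost, times a member of a compact family of nonzero functions. The argument needs no division into local and global regimes, no clustering of convergent atoms and no estimate of an error term.
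\end{abstract}

\section{Introduction}

One regression curve can describe a response only when the population behind the data is fairly homogeneous. If the population consists of latent groups, each reacting to the covariate in its own way, a finite mixture of regressions is the natural model. Its parameters matter as much as its predictions, since they tell us how large the groups are and how each one behaves. Likelihood theory, however, first controls the fitted conditional density, and a separate inequality is needed to get back to the parameters.

Do, Do and Nguyen \cite{DDN} supplied this inequality for the model
\begin{equation}\label{eq:model}
f_G(y|x)=\sum_{j=1}^{k}p_j\,f\bigl(y\,|\,h_1(x,\theta_{1j}),h_2(x,\theta_{2j})\bigr),
\qquad G=\sum_{j=1}^k p_j\delta_{(\theta_{1j},\theta_{2j})},
\end{equation}
where the kernel $f$ and the links $h_1,h_2$ are known and the covariate has an arbitrary law $\PX$. Their main result, \cite[Theorem 3.2]{DDN}, fixes a true mixing measure $G_0$ and bounds $\E_X d_{TV}(f_G(\cdot|X),f_{G_0}(\cdot|X))$ from below by a multiple of $W_1(G,G_0)$ when the number of components is known, and of $W_2^2(G,G_0)$ when only an upper bound on it is known. Their rates of parameter estimation, both frequentist and Bayesian, are derived from these \emph{inverse bounds}.

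Such bounds have a long history for mixtures without covariates. Chen \cite{Chen} introduced strong identifiability, and Nguyen \cite{Nguyen} and Ho and Nguyen \cite{HoNguyen} developed the multivariate theory in Wasserstein distances. Gassiat and van Handel \cite{GvH} showed that the distance to a fixed location mixture is comparable to a sum of local masses, first moments and second moments. Gassiat and Rousseau \cite{GR} obtained a lower bound of that form for general kernels, under an identifiability condition taken from \cite{RM}. Bounds in which both mixing measures vary are given in \cite{HK,WMN}, and \cite{NW} surveys the subject.

The proofs known to us for general kernels share one plan, which is still in use for regression mixtures \cite[Proposition C.1]{KLNH}. One takes a sequence $G_n$ that violates the bound and treats separately the case in which it stays away from $G_0$. In the remaining case one groups the atoms of $G_n$ by their limits, expands the kernel, shows that the remainder is negligible, and renormalizes the coefficients so that one of them survives. In \cite{DDN} this gives four claims, a local and a global one for each setting.

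Our contribution is a proof in which these cases do not arise. We keep the Taylor remainder instead of discarding it, and divide it by the appropriate power of the distance to the nearest true atom. The quotient extends continuously to distance zero. Hence an atom that merges with a true atom and an atom that stays far away are two points of one compact set, and a single exact identity covers all $G$, near $G_0$ or not. Both bounds then follow because a positive lower semicontinuous function on a compact set has a positive minimum.

Several ingredients are borrowed. Compactness and Fatou's lemma are used in \cite{DDN} and its predecessors. The coefficients in our identity are essentially the local moments of \cite{GvH,GR}. Splitting a perturbation of a mixture into a size and a direction is the idea of the locally conic parametrization of Dacunha-Castelle and Gassiat \cite{DCG}, used in $L^1$ by Chambaz and Rousseau \cite{CR}; the limiting directions have recently been described exactly in \cite{LPRH}. Extending a difference quotient to the sphere of directions is the classical device of blowing up a point. What we add is to apply this device to each fitted atom, which turns the asymptotic expansion into an identity.

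Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:inverse} states the inverse bounds and compares the hypotheses with those of \cite{DDN}. Section~\ref{sec:rates} recalls the consequences for estimation, and Section~\ref{sec:conclusion} concludes. The whole proof of the theorem is in Appendix~\ref{app:main}. Appendix~\ref{app:rest} proves two side results that the proof does not use.

\paragraph{Notation}
We write $\theta=(\theta_1,\theta_2)$ and $f_\theta(x,y)=f(y|h_1(x,\theta_1),h_2(x,\theta_2))$, so that $f_G=\int f_\theta\,dG(\theta)$. Derivatives are taken in $\theta$. For a vector $u$ we put $\partial_u f_\theta=u^\top\nabla f_\theta$ and $\partial_u^2f_\theta=u^\top\nabla^2f_\theta\,u$. The sets $\Ecal_k$ and $\Ocal_k$ consist of the probability measures on the parameter space with exactly $k$ and at most $k$ atoms. The true measure is $G_0\in\Ecal_{k_0}$, and $S$ is its support. The Euclidean norm is $\|\cdot\|$, the unit sphere of $\R^d$ is $\mathbb S^{d-1}$, and the probability simplex in $\R^K$ is $\Delta^{K-1}$.

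\section{Preliminaries}\label{sec:prelim}

\paragraph{Regression mixture models}
The parameter space $\Theta=\Theta_1\times\Theta_2\subset\R^d$ is compact, and the kernels are densities with respect to a $\sigma$-finite measure $\nu$. The abbreviation a.e.\ refers to $\PX\times\nu$, and $\|g\|_1=\int|g|\,d(\PX\times\nu)\in[0,\infty]$. By Tonelli's theorem,
\begin{equation}\label{eq:tv}
\E_X d_{TV}\bigl(f_G(\cdot|X),f_{G_0}(\cdot|X)\bigr)=\tfrac12\|f_G-f_{G_0}\|_1 .
\end{equation}

\paragraph{Wasserstein distances}
For $r\ge1$, the cost $W_r^r(G,G')$ is the minimum of $\int\|\theta-\theta'\|^r\,dq$ over all couplings $q$ of $G$ and $G'$. Its $r$th root $W_r$ is a metric.

\paragraph{Smoothness}
As in \cite{DDN}, the map $\theta\mapsto f_\theta(x,y)$ is assumed $r$ times differentiable for each $(x,y)$, where $r=1$ or $2$. We use only its continuity on $\Theta$ and Taylor's formula at the points $s\in S$:
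\begin{equation}\label{eq:taylor}
f_{s+tu}(x,y)=\sum_{l=0}^r\frac{t^l}{l!}\,\partial_u^l f_s(x,y)+o(t^r)\qquad(t\downarrow0),
\end{equation}
uniformly over unit vectors $u$ with $s+tu\in\Theta$. The error may depend on $(x,y)$ in any way, and the derivatives need not be integrable.

\section{Strong identifiability and inverse bounds}\label{sec:inverse}

\subsection{Conditions of identifiability}

The following is \cite[Definition 3.1]{DDN}, with the two blocks of $\theta$ written as one vector.

\begin{definition}\label{def:ident}
The family $(f_\theta)$ is \emph{identifiable in order $r$ with complexity level $k$} if it is $r$ times differentiable and, for any $m\le k$ distinct points $\xi_1,\dots,\xi_m\in\Theta$, it satisfies (A1.) when $r=1$ and (A2.) when $r=2$.
\begin{itemize}
\item[(A1.)] If $\sum_j\bigl(\alpha_jf_{\xi_j}+\beta_j^\top\nabla f_{\xi_j}\bigr)=0$ a.e., then all $\alpha_j\in\R$ and $\beta_j\in\R^d$ vanish.
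\item[(A2.)] If $\sum_j\bigl(\alpha_jf_{\xi_j}+\beta_j^\top\nabla f_{\xi_j}+\sum_l\rho_{jl}^\top\nabla^2f_{\xi_j}\,\rho_{jl}\bigr)=0$ a.e., the inner sums being finite, then all $\alpha_j\in\R$ and $\beta_j,\rho_{jl}\in\R^d$ vanish.
\end{itemize}
When no level is mentioned, the condition is required at every level.
\end{definition}

We also name the classical identifiability of $G_0$ among mixtures with at most $K$ components.
\begin{itemize}
\item[(A0.)] If $G\in\Ocal_K$ and $f_G=f_{G_0}$ a.e., then $G=G_0$.
\end{itemize}
For $K\ge k_0$, this follows from (A1.) or (A2.) at level $2K$, because $f_G-f_{G_0}$ is a linear combination of at most $2K$ of the functions $f_\theta$.

\subsection{Inverse bounds}

\begin{theorem}\label{thm:main}
Let $G_0\in\Ecal_{k_0}$, and consider either of the following settings:
\begin{itemize}
\item[(a)] (Exact-fitted) $r=1$ and $K=k_0$;
\item[(b)] (Over-fitted) $r=2$ and $K\ge k_0$.
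\end{itemize}
Suppose that $(f_\theta)$ is identifiable in order $r$. Then there is a constant $c>0$, depending only on $G_0$ and the model $(f,h_1,h_2,\PX,\nu,\Theta,K)$, such that
\[
\E_X d_{TV}\bigl(f_G(\cdot|X),f_{G_0}(\cdot|X)\bigr)\ \ge\ c\,W_r^r(G,G_0)\qquad\text{for all }G\in\Ocal_K .
\]
The same holds if $(f_\theta)$ is identifiable in order $r$ only with complexity level $K$, provided that (A0.) holds.
\end{theorem}

The first assertion contains \cite[Theorem 3.2]{DDN}, whose additional hypothesis on the links turns out to be unnecessary. The second assertion is more general, and it is the one we prove. Its condition (A0.) is clearly necessary for the conclusion.

The complexity level in the statement of \cite{DDN} could also be read as applying to $(f_\theta)$ as well as to the links. Their proof in addition invokes classical identifiability of the kernel. The next proposition, which follows their argument, shows that Theorem~\ref{thm:main} covers this reading too. Write $h_x(\theta)=(h_1(x,\theta_1),h_2(x,\theta_2))$.

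\begin{proposition}\label{prop:A0}
Let $(f_\theta)$ be identifiable in order $1$ or $2$ with complexity level $k_0$. Suppose that distinct kernels $f(\cdot|\mu,\phi)$ are linearly independent, and that any $k_0+1$ distinct parameters have distinct images under $h_x$ for all $x$ in some set of positive probability. Then (A0.) holds for every $K$.
\end{proposition}

\subsection{Two conventions in the statement}

Written in blocks, the Hessian form in (A2.) has a mixed term with coefficient $2$. This is the coefficient used in the proof of \cite[Theorem 3.2]{DDN}, although the displayed definition there has coefficient $1$. Also, we let $c$ depend on $K$, which is implicit in that theorem and explicit in \cite[Theorem 4.2]{DDN}. Neither convention can be avoided.

\begin{proposition}\label{prop:conv}
Part (b) of Theorem~\ref{thm:main} would be false (i) if the mixed term in (A2.) had coefficient $1$, or (ii) if $c$ were required to be independent of $K$.
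\end{proposition}

\section{Consequences for parameter learning}\label{sec:rates}

Let $\overline d_H^{\,2}(f_G,f_{G_0})=\frac12\|(\sqrt{f_G}-\sqrt{f_{G_0}})^2\|_1$ be the expected squared Hellinger distance. By the Cauchy--Schwarz inequality, the quantity in \eqref{eq:tv} is at most $\sqrt2\,\overline d_H(f_G,f_{G_0})$. Theorem~\ref{thm:main} therefore gives
\[
W_r(G,G_0)\le\bigl(\sqrt2\,c^{-1}\,\overline d_H(f_G,f_{G_0})\bigr)^{1/r}\qquad(G\in\Ocal_K).
\]
Thus a Hellinger rate $\epsilon_n$, for an estimator or for a posterior distribution, yields the rate $\epsilon_n$ in $W_1$ under exact fitting and the rate $\epsilon_n^{1/2}$ in $W_2$ under over-fitting. This is how the parameter rates $(\log n/n)^{1/2}$ and $(\log n/n)^{1/4}$ of \cite[Theorems 4.4 and 4.6]{DDN} follow from the density rates of \cite[Theorems 4.3 and 4.5]{DDN}. We do not revisit those density rates.

\section{Conclusion}\label{sec:conclusion}

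Both inverse bounds come from one identity on one compact set. The proof uses derivatives only at the true atoms, and it bounds from below by the local first moments as well as by the transport cost, as in \cite{GvH,GR}. Like the proof in \cite{DDN}, it gives no value for the constant. It would be interesting to know whether repeated blow-ups can similarly shorten the proofs of the uniform bounds in \cite{HK,WMN}, where the true atoms may also collide.

\appendix

\section{Proof of the main result}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We assume (A0.) and identifiability in order $r$ with complexity level $K$.

\paragraph{Step 1} (Polar coordinates around the nearest true atom)
The set
\[
B=\bigl\{(s,t,u)\in S\times[0,\infty)\times\mathbb S^{d-1}:\ s+tu\in\Theta,\ \dist(s+tu,S)=t\bigr\}
\]
is compact, and every point of $\Theta$ equals $s+tu$ for some $(s,t,u)\in B$. Define functions $R_{s,t,u}$ of $(x,y)$ by $R_{s,0,u}=\partial_u^rf_s/r!$ and, for $t>0$, by
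\begin{equation}\label{eq:R}
f_{s+tu}=f_s+(r-1)\,t\,\partial_uf_s+t^rR_{s,t,u}.
\end{equation}
This identity also holds for $t=0$. For each $(x,y)$, the value $R_{s,t,u}(x,y)$ is continuous on $B$: where $t>0$ by continuity of $f_\theta$, and where $t=0$ by \eqref{eq:taylor}.

\paragraph{Step 2} (An exact expansion)
Allowing zero weights and repeated atoms, every element of $\Ocal_K$ is $G_\omega=\sum_{i=1}^Kp_i\delta_{s_i+t_iu_i}$ for some $\omega=(p_i,s_i,t_i,u_i)_{i\le K}$ in the compact set $\Omega=\Delta^{K-1}\times B^K$. Let $V$ be the closed cone of all $v=(a,b,w)\in\R^S\times(\R^d)^S\times[0,\infty)^K$, with $b=0$ if $r=1$. Put
\[
L_\omega v=\sum_{s\in S}\bigl(a_sf_s+b_s^\top\nabla f_s\bigr)+\sum_{i=1}^Kw_iR_{s_i,t_i,u_i},
\qquad
|v|=\sum_{s\in S}\bigl(|a_s|+\|b_s\|\bigr)+\sum_{i=1}^Kw_i .
\]
Averaging \eqref{eq:R} with the weights $p_i$ gives $f_{G_\omega}-f_{G_0}=L_\omega v(\omega)$, where $v(\omega)\in V$ has the entries
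\[
a_s=\sum_{i:\,s_i=s}p_i-G_0(\{s\}),\qquad b_s=(r-1)\sum_{i:\,s_i=s}p_it_iu_i,\qquad w_i=p_it_i^r .
\]
Moving the $i$th atom to $s_i$, for each $i$, costs $\sum_iw_i$. Correcting the weights on $S$ then costs at most $\diam(S)^r\sum_s|a_s|$. By the triangle inequality for $W_r$,
\begin{equation}\label{eq:W}
W_r^r(G_\omega,G_0)\le2\bigl(1+\diam(S)^r\bigr)\,|v(\omega)|.
\end{equation}

\paragraph{Step 3} (No direction vanishes)
Since $v(\omega)$ is continuous in $\omega$, the set
\[
Q=\bigl\{(\omega,e)\in\Omega\times V:\ |e|=1,\ v(\omega)=|v(\omega)|\,e\bigr\}
\]
is compact. Every $\omega$ occurs in some pair of $Q$, and on $Q$ we have
\begin{equation}\label{eq:factor}
f_{G_\omega}-f_{G_0}=|v(\omega)|\,L_\omega e .
\end{equation}
We claim that $\|L_\omega e\|_1>0$ on $Q$. Suppose that $L_\omega e=0$ a.e., and write $e=(\alpha,\beta,\gamma)$ and $\xi_i=s_i+t_iu_i$. By \eqref{eq:factor} and (A0.), $G_\omega=G_0$, so $S\subset\{\xi_1,\dots,\xi_K\}$.

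In setting (a), $K=k_0$, so the $\xi_i$ list $S$ without repetition and every $t_i$ is zero. Thus
\[
L_\omega e=\sum_{i=1}^K\bigl(\alpha_{s_i}f_{s_i}+\gamma_iu_i^\top\nabla f_{s_i}\bigr),
\]
and (A1.) gives $e=0$.

In setting (b), we substitute the definition of $R$ and get
\[
L_\omega e=\sum_{s\in S}\bigl(\alpha'_sf_s+{\beta'_s}^{\!\top}\nabla f_s\bigr)
+\sum_{i:\,t_i>0}\frac{\gamma_i}{t_i^2}\,f_{\xi_i}
+\sum_{i:\,t_i=0}\rho_i^\top\nabla^2f_{s_i}\,\rho_i,
\qquad\rho_i=\sqrt{\gamma_i/2}\;u_i,
\]
where $(\alpha',\beta')=(\alpha,\beta)$ if $\gamma=0$. At most $K$ distinct points appear, so (A2.) applies. It gives $\gamma_i=0$ whenever $t_i=0$. The points $\xi_i$ with $t_i>0$ lie outside $S$, and their coefficients are nonnegative and cannot cancel, so these $\gamma_i$ vanish as well. Hence $\gamma=0$, and (A2.) also gives $\alpha=0$ and $\beta=0$.

In both settings $e=0$, contrary to $|e|=1$. This proves the claim.

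\paragraph{Step 4} (Taking the minimum)
For each $(x,y)$, the value $(L_\omega e)(x,y)$ is continuous on $Q$ by Step 1. By Fatou's lemma, $\|L_\omega e\|_1$ is lower semicontinuous on $Q$. It is positive and $Q$ is compact, so it is bounded below by some $c_0>0$. Now \eqref{eq:factor} gives $\|f_{G_\omega}-f_{G_0}\|_1\ge c_0|v(\omega)|$ for all $\omega\in\Omega$, and the theorem follows from \eqref{eq:tv} and \eqref{eq:W}.
\end{proof}

\section{Proofs of the remaining results}\label{app:rest}

\begin{proof}[Proof of Proposition~\ref{prop:A0}]
Let $f_G=f_{G_0}$ a.e. By Fubini's theorem and the independence of the kernels, $G$ and $G_0$ have the same image under $h_x$ for $\PX$-almost every $x$. An atom of $G$ outside $S$ would be mapped outside $h_x(S)$ for a set of $x$ of positive probability, which is impossible. So $G$ is supported on $S$. The functions $f_s$, $s\in S$, are linearly independent, and therefore $G=G_0$.
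\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Both examples use identity links, which satisfy the link conditions of \cite{DDN}.

(i) For $\theta\in[2,3]\times[0,1]$, let $f_\theta$ be the normal density with mean $m=\theta_1+\theta_2$ and variance $\tau=\theta_1-\theta_2$. The heat equation $\partial_\tau f=\frac12\partial_m^2f$ shows that $\partial_{\theta_1}$ and $\partial_{\theta_2}$ act on $f$ as $\partial_m+\frac12\partial_m^2$ and $\partial_m-\frac12\partial_m^2$. The functions $\partial_m^lf_\xi$, for distinct pairs $(l,\xi)$, are linearly independent: $\partial_m^lf_\xi/f_\xi$ is a polynomial of degree $l$ in $y$, and one compares growth as $y\to+\infty$. In
\[
\rho_1^2\,\partial_{\theta_1}^2f+\rho_1\rho_2\,\partial_{\theta_1}\partial_{\theta_2}f+\rho_2^2\,\partial_{\theta_2}^2f
\]
the coefficient of $\partial_m^4f$ is $(\rho_1^2-\rho_1\rho_2+\rho_2^2)/4$, which is positive unless $\rho_1=\rho_2=0$. So in any relation of the modified form all the second-order vectors vanish, and then so do the other coefficients. The modified condition thus holds at every level.

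Now let $G_0$ be the point mass at $(m,\tau)=(3,2)$, and let $G_t$ put equal masses at $(m,\tau)=(3\pm t,2-t^2)$. Then $W_2^2(G_t,G_0)\ge t^2/2$, whereas in $L^1$
\[
f_{G_t}-f_{G_0}=t^2\bigl(\tfrac12\partial_m^2f-\partial_\tau f\bigr)+o(t^2)=o(t^2).
\]

(ii) Take a scalar parameter in $\Theta=[0,1]\cup[2,3]$. Let $\varphi$ be the standard normal density and $\kappa$ a smooth probability density supported in $[0,1]$. Put $f_\theta(y)=\varphi(y-\theta)$ for $\theta\le1$ and $f_\theta(y)=(\kappa*\varphi)(y-\theta+2)$ for $\theta\ge2$. A linear relation among these functions and their derivatives reads $(T_1+\kappa*T_2)*\varphi=0$, where $T_1$ and $T_2$ are distributions with finite support. Taking Fourier transforms gives $T_1=-\kappa*T_2$. The left side has finite support and the right side is smooth, so both vanish. Since $\widehat\kappa$ is nonzero near the origin and $\widehat T_2$ is entire, $T_2=0$ too. Thus (A2.) holds at every level.

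For $G_0=\delta_2$, however, $f_{G_0}=\int_0^1f_\theta\,\kappa(\theta)\,d\theta$ is an $L^1$ limit of finite mixtures $f_G$ with $G$ supported in $[0,1]$. Each such $G$ has $W_2(G,G_0)\ge1$, so no constant $c>0$ serves for all $K$.
\end{proof}

\end{document}
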